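\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\D}{\langle D\rangle}
\newcommand{\nlin}{n^{\rm lin}}

\begin{document}
\title[3D Klein-Gordon-Schr\"odinger system]{Sharp global well-posedness for the 3D Klein-Gordon-Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all pairs $(s,\sigma)$ for which the 3D Klein-Gordon-Schr\"odinger system has a $C^2$ flow on $H^s\times H^\sigma\times H^{\sigma-1}$. They are given by $s\ge-\frac14$ and $\max(-\frac12,s-2)\le\sigma\le\min(2s+\frac32,s+3)$, with two corner points removed. For each of these pairs the flow is real analytic and exists globally in time, for data of any size. This includes the lowest endpoint $(s,\sigma)=(-\frac14,-\frac12)$, where charge and energy may both be infinite.
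\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns the Klein-Gordon-Schr\"odinger system
\begin{align}
i\partial_tu+\Delta u&=nu,\label{S}\\
\partial_t^2n+(1-\Delta)n&=|u|^2\label{KG}
\end{align}
in three space dimensions. It models the Yukawa interaction of a complex nucleon field $u$ with a real meson field $n$. The data are
\begin{equation}\label{data}
(u,n,\partial_tn)(0)=(u_0,n_0,n_1)\in\cH^{s,\sigma}:=H^s(\R^3)\times H^\sigma(\R^3)\times H^{\sigma-1}(\R^3),
\end{equation}
with $n_0,n_1$ real. The signs of the nonlinearities play no role below.

Pecher \cite{P1} proved local well-posedness for
\[
s>-\tfrac14,\quad \sigma>-\tfrac12,\quad \sigma-2s<\tfrac32,\quad \sigma-2<s<\sigma+1,
\]
using estimates of Bejenaru and Herr \cite{BH} for the Zakharov system. He also showed that the flow is not $C^2$ if one of the first three inequalities is strictly reversed.

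Global well-posedness was obtained from charge conservation by Colliander, Holmer and Tzirakis \cite{CHT} for $s=\sigma=0$, and by Pecher \cite{P2} for $s\ge0$, $s-\frac12<\sigma\le s+1$. Borges and Chan \cite{BC} recently proved global existence and scattering for small radial data if $s\ge0$, $s-\frac12<\sigma<s+2$. For the wave-Schr\"odinger system, Akahori \cite{A} obtained global solutions for certain negative $s$ and $\sigma$.

This leaves three questions.\\
(a) What happens at the endpoints, in particular for $s=-\frac14$ and $\sigma=-\frac12$?\\
(b) What are the true restrictions on $s-\sigma$?\\
(c) Is every local solution global, even if its charge is infinite?

We answer all three. Let $\cR$ be the set of pairs $(s,\sigma)$ with
\[
s\ge-\tfrac14,\qquad \max(-\tfrac12,s-2)\le\sigma\le\min(2s+\tfrac32,s+3),
\]
other than $(\frac32,-\frac12)$ and $(\frac32,\frac92)$.

\begin{theorem}\label{T1}
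Let $(s,\sigma)\in\cR$ and $(u_0,n_0,n_1)\in\cH^{s,\sigma}$. For every $T>0$ the problem \eqref{S}--\eqref{data} has a unique solution with
\[
(u,n,\partial_tn)\in C([0,T],\cH^{s,\sigma}),\qquad u\in Y^{-1/4}[0,T].
\]
The flow map $\cH^{s,\sigma}\to C([0,T],\cH^{s,\sigma})$ is real analytic.
\end{theorem}

The space $Y^{-1/4}[0,T]$ is defined in Section 2. It is contained in $L^4_xL^2_t$, so $|u|^2$ is a locally integrable function. The equations hold in the sense of distributions, and $nu$ is the limit of the products of the frequency truncations of $n$ and $u$. Negative times follow by time reversal.

\begin{theorem}\label{T2}
Let $(s,\sigma)\notin\cR$ and $T>0$. The flow map on $H^\infty$ data has no $C^2$ extension from a neighbourhood of $0$ in $\cH^{s,\sigma}$ to $C([0,T],\cH^{s,\sigma})$. If $s<-\frac14$, it is not even continuous at $0$.
\end{theorem}

Concerning (a), the high frequency estimate of \cite{BH} has a small loss, and we do not use it. Our starting point is the $L^{4/3}\to L^4$ resolvent bound of Kenig, Ruiz and Sogge \cite{KRS}. Such bounds control potentials in $L^2_xL^\infty_t$; compare Ruiz and Vega \cite{RV} and Ionescu and Schlag \cite{IS}. For a free wave of frequency $\lambda$ this norm loses $\lambda^{1/2}$. However, the wave is almost static on time intervals of length $\lambda^{-1}$, and it travels only a bounded distance in unit time. We prove a version of the resolvent bound adapted to these two facts (Proposition \ref{res}).

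Concerning (b), we measure regularity partly by time derivatives. This idea is due to Candy, Herr and Nakanishi \cite{CHN}, who found the sharp local range for the Zakharov system in dimensions $d\ge4$. For that system in lower dimensions see Sanwal \cite{Sa} and Chen and Wu \cite{CW}.

Concerning (c), we split $u$ into a part of finite charge and a small rough part, in the spirit of Bourgain \cite{B}. The wave generated by the first part is bounded by its charge, as in \cite{CHT}. The new point is that a potential which solves \eqref{KG} hardly changes the time frequency of $u$. Therefore the rough part feeds little charge into the other one over a whole unit time interval.

We use the following notation. Frequency parameters are dyadic numbers, and $\D=(1-\Delta)^{1/2}$. The symbol of $i\partial_t$ is $\tau$, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\R^4)$. In mixed norms the last norm is taken first. Fix an even $\psi\in C_0^\infty((-2,2))$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$. The multipliers $P_{\le\lambda}$, $\Pi_{\le\omega}$, $Q_{\le\omega}$ have the symbols
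\[
\psi(|\xi|/\lambda),\qquad\psi(\tau/\omega),\qquad\psi((\tau-|\xi|^2)/\omega).
\]
We put $P_{>\lambda}=1-P_{\le\lambda}$, and likewise for $\Pi$ and $Q$. Further, $\Pi_\omega=\Pi_{\le\omega}-\Pi_{\le\omega/2}$, $\dot P_1=P_{\le1}$, and $\dot P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$ for $\lambda\ge2$. A factor $\psi$ without argument means $\psi(t)$. Finally, $\delta_hn(t)=n(t-h)-n(t)$.

\section{Estimates for the linear Schr\"odinger equation}

For $\gamma\ge1$ let
\[
G_\gamma F(t)=-i\int_{-\infty}^te^{(t-t')(i\Delta-\gamma)}F(t')\,dt',
\]
so that $(i\partial_t+\Delta+i\gamma)G_\gamma F=F$. Conjugating $G_\gamma$ by the time reversal $F(t)\mapsto\overline{F(-t)}$ gives its adjoint $G_\gamma^*$.

Let $q$ run through the unit cubes of the integer grid in $\R^3$, with centres $x_q$. Let $I$ run through the intervals $[t_I,t_I+\lambda^{-1})$, $t_I\in\lambda^{-1}{\mathbb Z}$. We define
\[
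\|u\|_{Z^p_\lambda}=\Big(\sum_q\Big(\sum_I\|u\|^2_{L^p_x(q)L^2_t(I)}\Big)^{p/2}\Big)^{1/p}.
\]
Then $Z^2_\lambda=L^2(\R^4)$, and Minkowski's inequality gives
\begin{equation}\label{mink}
\|u\|_{L^4_xL^2_t}\le\|u\|_{Z^4_\lambda}\le\|u\|_{L^2_tL^4_x},\qquad\|F\|_{L^2_tL^{4/3}_x}\le\|F\|_{Z^{4/3}_\lambda}.
\end{equation}
These are mixed norm Lebesgue spaces, so duality and complex interpolation work as usual \cite{BP}. Translations act uniformly boundedly on them, and on all space-time norms below. Hence so do convolutions with measures of bounded mass, such as $P_{\le\lambda}$ and $\Pi_{\le\omega}$.

\begin{prop}\label{res}
For $\lambda\ge\kappa_0:=2^{20}$ and $\gamma\ge1$ we have
\begin{align}
\|\dot P_\lambda G_\gamma F\|_{Z^4_\lambda}&\lesssim\lambda^{-1/2}\|F\|_{Z^{4/3}_\lambda},\label{r1}\\
\|\dot P_\lambda G_\gamma F\|_{L^2_tL^\infty_x}&\lesssim\lambda^{1/4}\|F\|_{Z^{4/3}_\lambda},\label{r2}\\
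\|\dot P_\lambda G_\gamma F\|_{L^2_tL^\infty_x}&\lesssim\lambda\|F\|_{L^2_tL^1_x}.\label{r3}
\end{align}
\end{prop}

\begin{proof}
The function $e^{-(\gamma-1)|t|}$ is the Fourier transform of a probability measure, and the norms are invariant under multiplication by $e^{iat}$. So we may take $\gamma=1$.

The kernel $k(t,x)$ of $e^{it\Delta}\dot P_\lambda$ is $O(\lambda^3(1+\lambda^2|t|)^{-3/2})$. Young's inequality gives \eqref{r3} and, by the $TT^*$ argument,
\begin{equation}\label{str}
\|e^{it\Delta}\dot P_\lambda f\|_{L^2_tL^\infty_x}\lesssim\lambda^{1/2}\|f\|_{L^2}.
\end{equation}

\noindent{\bf Proof of \eqref{r1}.} Let $\phi\in C_0^\infty((\frac1{16},16))$ equal $1$ on $[\frac18,8]$. The symbol of $(1-\phi(i\partial_t/\lambda^2))\dot P_\lambda G_1$ is $O(\lambda^{-2})$. For this part, \eqref{mink} and two applications of Bernstein's inequality suffice.

In the other part we discard $\dot P_\lambda$. Put $\zeta=\sqrt{\tau+i}$ with ${\rm Im}\,\zeta>0$. For $\tau\sim\lambda^2$ we have $|\zeta|\sim\lambda$ and ${\rm Im}\,\zeta\sim\lambda^{-1}$. For $|{\rm Re}\,z|\le1$ let $T_z$ act at time frequency $\tau$ by convolution in $x$ with
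\[
\frac{e^{z^2}}{\Gamma(z+1)}\,\phi(\tau/\lambda^2)\,|x|^{z-1}e^{i\zeta|x|}.
\]
Then $T_0=-4\pi\phi(i\partial_t/\lambda^2)G_1$. By Stein's interpolation theorem it is enough to prove
\begin{align}
|\langle T_zF,H\rangle|&\lesssim\lambda^{-1}\|F\|_{L^2}\|H\|_{L^2}&&({\rm Re}\,z=-1),\label{e2}\\
|\langle T_zF,H\rangle|&\lesssim\|F\|_{Z^1_\lambda}\|H\|_{Z^1_\lambda}&&({\rm Re}\,z=1).\label{e1}
\end{align}

Polar coordinates show that the symbol of $T_z$ is
\[
\frac{2\pi e^{z^2}\phi(\tau/\lambda^2)}{i|\xi|}\Big[\big(-i(\zeta+|\xi|)\big)^{-z-1}-\big(-i(\zeta-|\xi|)\big)^{-z-1}\Big].
\]
For ${\rm Re}\,z=-1$ both powers have modulus at most $e^{\pi|{\rm Im}\,z|/2}$. So the symbol is $O(\lambda^{-1})$ if $|\xi|\ge|\zeta|/2$. For smaller $|\xi|$ the mean value theorem gives the same bound. This proves \eqref{e2}.

For \eqref{e1} we may assume that $F$ and $H$ are supported in $\R\times q$ and $\R\times q'$. Put $R=|x_q-x_{q'}|$. Let
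\[
F_I(\tau,y)=\int_Ie^{i(t-t_I)\tau}F(t,y)\,dt,
\]
and define $H_{I'}$ in the same way. Take a smooth partition of unity $\sum_j\eta(\tau/\lambda-j)=1$ with ${\rm supp}\,\eta\subset[-1,1]$. We have to sum over $I,I',j$, and integrate over $y\in q$ and $x\in q'$, the modulus of
\begin{equation}\label{osc}
\int\phi(\tau/\lambda^2)\eta(\tau/\lambda-j)e^{i\zeta r}e^{i\tau(t_I-t_{I'})}F_I(\tau,y)\overline{H_{I'}(\tau,x)}\,d\tau,
\end{equation}
where $r=|x-y|=R+O(1)$.

Let $v_j={\rm Re}\,\zeta'(j\lambda)$. On the support of the integrand,
\[
|\zeta'|\lesssim\lambda^{-1},\qquad|\zeta''|\lesssim\lambda^{-3},\qquad|\zeta'-v_j|\lesssim\lambda^{-2}.
\]
Thus $\Phi(\tau)=\zeta r-\tau v_jR$ satisfies $\lambda|\Phi'|+\lambda^2|\Phi''|\lesssim1+r/\lambda$ and ${\rm Im}\,\Phi\gtrsim r/\lambda$. It follows that $|(\lambda\partial_\tau)^me^{i\Phi}|\lesssim1$ for $m\le2$. Integrating by parts at most twice, we bound \eqref{osc} by a constant times
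\[
(1+\lambda|t_I-t_{I'}+v_jR|)^{-2}a_{I,j}(y)b_{I',j}(x),
\]
where
\[
a_{I,j}(y)=\sum_{m\le2}\|(\lambda\partial_\tau)^mF_I(\cdot,y)\|_{L^2(|\tau-j\lambda|\le\lambda)}
\]
and $b_{I',j}$ is formed from $H_{I'}$. The first factor does not depend on $x$ and $y$. Young's inequality in $I,I'$ and Cauchy-Schwarz in $j$ give
\[
|\langle T_zF,H\rangle|\lesssim\Big(\sum_{I,j}\|a_{I,j}\|_{L^1}^2\Big)^{1/2}\Big(\sum_{I',j}\|b_{I',j}\|_{L^1}^2\Big)^{1/2}.
\]
By Plancherel, $\sum_ja_{I,j}(y)^2\lesssim\|F(\cdot,y)\|_{L^2(I)}^2$. Minkowski's inequality now gives \eqref{e1}.

\smallskip\noindent{\bf Proof of \eqref{r2}.} We decompose the kernel $1_{t>0}e^{-t}k(t,x)$ smoothly and dyadically in $t$. The part $t\lesssim\lambda^{-2}$ contributes $\lambda^{-2}\lambda^{9/4}$, by Bernstein's inequality and \eqref{mink}. Let $G^T$ be the part with kernel $\eta_T(t)k(t,x)$, where $\eta_T$ is supported in $[T/2,2T]$ and $T\ge\lambda^{-2}$. Let $J$ run through the dyadic intervals of length $T$. The time supports of the functions $G^T(1_JF)$ have bounded overlap. So \eqref{str} gives
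\begin{equation}\label{g2}
\|G^TF\|_{L^2_tL^\infty_x}\lesssim e^{-T/2}(\lambda T)^{1/2}\|F\|_{L^2}.
\end{equation}

Next we claim that, for $h\in L^2(\R)$ with compact support,
\begin{equation}\label{point}
\|(\eta_Tk)*_th\|_{L^4_tL^\infty_x}\lesssim\lambda^{-1/2}T^{-1}\|h\|_{L^2}.
\end{equation}
For $|x|\le c\lambda T$ with small $c$, non-stationary phase gives $|\eta_Tk|\lesssim\lambda^3(\lambda^2T)^{-10}$, and Young's inequality suffices. For $|x|\ge c\lambda T$ we may drop $\eta_T$, since it is the Fourier transform of a measure of mass $O(1)$. With $\tilde h(\tau)=\int e^{it\tau}h\,dt$ we have
\[
k*_th=\frac C{|x|}\int_0^\infty e^{-itr^2}\sin(r|x|)\,r\big(\psi(r/\lambda)-\psi(2r/\lambda)\big)\tilde h(r^2)\,dr.
\]
The integral is a free one-dimensional Schr\"odinger wave with $L^2$ norm $O(\lambda^{1/2}\|h\|_{L^2})$. The Strichartz estimate in $L^4_tL^\infty(\R)$ proves \eqref{point}.

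From \eqref{point} and the inequalities of H\"older and Minkowski we get
\[
\|G^T(1_JF)\|_{L^2_tL^\infty_x}\lesssim\lambda^{-1/2}T^{-3/4}\|F\|_{L^1_xL^2_t(J)}.
\]
Suppose $F$ is supported in one set $\R\times q$. Then
\[
\sum_J\|F\|^2_{L^1_xL^2_t(J)}\le(1+\lambda T)\sum_I\|F\|^2_{L^1_xL^2_t(I)},
\]
by Minkowski if $\lambda T\le1$ and by Cauchy-Schwarz otherwise. Summing over $q$, we find for all $F$
\[
\|G^TF\|_{L^2_tL^\infty_x}\lesssim\lambda^{-1/2}T^{-3/4}(1+\lambda T)^{1/2}\|F\|_{Z^1_\lambda}.
\]
Interpolation with \eqref{g2} bounds the norm of $G^T:Z^{4/3}_\lambda\to L^2_tL^\infty_x$ by a constant times
\[
\lambda^{1/4}e^{-T/4}\big((\lambda^2T)^{-1/8}+T^{1/8}\big).
\]
The sum over dyadic $T\ge\lambda^{-2}$ is $O(\lambda^{1/4})$.
\end{proof}

Our solution spaces depend on two dyadic parameters $\kappa\ge\kappa_0$ and $\kappa_1\ge2\kappa$. Outside Section 4 we take $\kappa_1=2\kappa$. Implicit constants do not depend on these parameters.

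For $\lambda\ge\kappa$ put $\bar\lambda=\lambda/\kappa$. Let $P_\kappa=P_{\le\kappa}$, and $P_\lambda=\dot P_\lambda$ for $\lambda>\kappa$. We say that a function \emph{has frequency $\lambda$} if its spatial Fourier support lies in the support of the symbol of $P_\lambda$. Let $H^s_\kappa$ be $H^s$ with the weight $\max(1,|\xi|/\kappa)^s$. Define
\begin{align*}
\|u\|_{Y_\lambda}&=\|u\|_{L^\infty_tL^2_x}+\lambda^{1/4}\|u\|_{Z^4_\lambda}+\lambda^{-1/2}\|u\|_{L^2_tL^\infty_x}\\
&\quad+\sup_{\omega\ge\lambda^2/64}\omega^{1/2}\|Q_{>\omega}u\|_{L^2}+1_{\lambda<\kappa_1}\,\kappa\|u\|_{L^2},\\
\|F\|_{\cN_\lambda}&=\sup\{|\langle F,w\rangle|:\ w\text{ has frequency }\lambda,\ \|w\|_{Y_\lambda}\le1\},
\end{align*}
and
\[
\|u\|_{Y^s}^2=\sum_{\lambda\ge\kappa}\bar\lambda^{2s}\|P_\lambda u\|_{Y_\lambda}^2,\qquad\|F\|_{\cN^s}^2=\sum_{\lambda\ge\kappa}\bar\lambda^{2s}\|F\|^2_{\cN_\lambda}.
\]
Here $\cN^s$ is the completion of the set of functions in $L^1_tL^2_x$ with bounded spatial Fourier support. Clearly $\|F\|_{\cN^s}\lesssim\|F\|_{L^1_tH^s_\kappa}$. The Littlewood-Paley inequality for $L^2_t$-valued functions and \eqref{mink} give
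\begin{equation}\label{L4}
\|u\|_{L^4_xL^2_t}\lesssim\kappa^{-1/4}\|u\|_{Y^{-1/4}}.
\end{equation}

Multiplication by $1_{t<t_0}$ is bounded on $Y_\lambda$. Indeed, $Q_{>\omega}=e^{it\Delta}\Pi_{>\omega}e^{-it\Delta}$ and
\[
\|[\Pi_{>\omega},1_{t<t_0}]v\|_{L^2}\lesssim\omega^{-1/2}\|v\|_{L^\infty_tL^2_x}.
\]
By superposition, functions of $t$ of bounded variation are multipliers as well. We write $u\in Y^s[0,T]$ if $1_{[0,T]}u\in Y^s$. Up to equivalence of norms, this space does not depend on $\kappa,\kappa_1$: at bounded frequencies and on a fixed bounded time interval, every $Y_\lambda$ norm is equivalent to $\|u\|_{L^\infty_tL^2_x}+\sup_{\omega\ge1}\omega^{1/2}\|Q_{>\omega}u\|_{L^2}$.

\begin{prop}\label{duh}
Let $\lambda\ge\kappa$ and $1\le\gamma\le\kappa^2$, with $\gamma=\kappa^2$ if $\lambda<\kappa_1$. Then
\[
\|P_\lambda G_\gamma F\|_{Y_\lambda}+\gamma^{1/2}\|P_\lambda G_\gamma F\|_{L^2}\lesssim\|F\|_{\cN_\lambda}.
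\]
In particular $G_{\kappa^2}$ is bounded from $\cN^s$ to $Y^s\cap C(\R,H^s)$.
\end{prop}

\begin{proof}
The norm $\|u\|_{Y_\lambda}+\gamma^{1/2}\|u\|_{L^2}$ is comparable to $\sup|\langle u,\varphi\rangle|$, taken over Schwartz functions $\varphi$ of five types:
\begin{itemize}
\item[(i)] $\|\varphi\|_{L^1_tL^2_x}\le1$;
\item[(ii)] $\|\varphi\|_{L^2}\le\gamma^{1/2}$;
\item[(iii)] $\|\varphi\|_{Z^{4/3}_\lambda}\le\lambda^{1/4}$;
\item[(iv)] $\|\varphi\|_{L^2_tL^1_x}\le\lambda^{-1/2}$;
\item[(v)] $\varphi=\omega^{1/2}Q_{>\omega}\varphi_0$ with $\|\varphi_0\|_{L^2}\le1$ and $\omega\ge\lambda^2/64$.
\end{itemize}
We claim that $|\langle P_\lambda G_\gamma\varphi,\varphi'\rangle|\lesssim1$ for any two of them. This implies $\|P_\lambda G_\gamma^*\varphi'\|_{Y_\lambda}\lesssim1$, and hence the proposition. By time reversal, the order of the two types does not matter. Put $u=P_\lambda G_\gamma\varphi$.

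If both types are (iii) or (iv), we use \eqref{r1}--\eqref{r3}. These bounds also hold for $P_\kappa$, by Bernstein's inequality, because the symbol of $G_{\kappa^2}$ is $O(\kappa^{-2})$.

If $\varphi$ is of type (i)--(iv), the energy inequality
\[
\|u\|^2_{L^\infty_tL^2_x}+\gamma\|u\|^2_{L^2}\lesssim\iint|P_\lambda\varphi|\,|u|\,dx\,dt
\]
shows that its left side is $O(1)$; for types (iii) and (iv) we use the previous case. This covers $\varphi'$ of type (i) or (ii).

If $\varphi$ is of type (v), Plancherel gives $\|u\|_{L^2}\le\omega^{-1/2}$ and $\|Q_{>\omega'}u\|_{L^2}\le\omega'^{-1/2}$ for all $\omega'$. Cauchy-Schwarz in $\tau$ gives $\|u\|_{L^\infty_tL^2_x}\lesssim1$. Bernstein's inequality bounds the remaining norms.
\end{proof}

\section{Local well-posedness}

We first introduce norms for the potential. Let $\|n\|_W^2=\sum_q\|n\|^2_{L^\infty_tL^2_x(q)}$. For $0\le\theta\le1$ put
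\begin{align*}
|n|_{\mu,\theta}&=\|\Pi_{\le8\mu}n\|_W+\sum_{\omega>8\mu}\omega^{1/2}(\omega/\mu)^\theta\|\Pi_\omega n\|_{L^2},\\
\|n\|_{V^{\sigma,\theta}}^2&=\kappa^{-1}\sum_{\mu\ge\kappa}\bar\mu^{2\sigma}|P_\mu n|^2_{\mu,\theta}.
\end{align*}
If $v$ has time frequencies $O(\omega)$, then
\begin{equation}\label{bern}
\|v\|_W\le\|v\|_{L^2_xL^\infty_t}\lesssim\omega^{1/2}\|v\|_{L^2}.
\end{equation}
Hence $\|n\|_{L^\infty_tL^2_x}\lesssim|n|_{\mu',\theta}\lesssim|n|_{\mu,\theta}$ for $\mu'\ge\mu$. Bernstein's inequality in $t$ also gives
\begin{equation}\label{diff}
|\delta_hn|_{\mu,0}\lesssim(\mu|h|)^\theta|n|_{\mu,\theta},\qquad|\partial_tn|_{\mu,0}\lesssim\mu|n|_{\mu,1}.
\end{equation}

As a Banach space, $V^{\sigma,\theta}$ consists of the real functions supported in $|t|\le2$ whose norm with $\kappa=\kappa_0$ is finite. We have
\[
|P_{\le\kappa}n|_{\kappa,\theta}\lesssim|P_{\le\kappa_0}n|_{\kappa_0,\theta}+\sum_{\kappa_0<\mu\le\kappa}|\dot P_\mu n|_{\mu,\theta}.
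\]
So the norms with larger $\kappa$ are continuous on this space, and
\begin{equation}\label{small}
\|n\|_{V^{\sigma,\theta}}\to0\quad\text{as }\kappa\to\infty,\qquad\text{if }n\in V^{\sigma,\theta},\ \sigma\ge-\tfrac12.
\end{equation}

\begin{prop}\label{tri}
Let $u$ and $w$ have frequencies $\lambda\le\lambda'$, and let $\mu\le2^{10}\lambda'$. For complex valued $n$ with bounded support in time,
\[
|\langle nu,w\rangle|+|\langle nw,u\rangle|\lesssim\lambda^{1/2}\lambda'^{-1}|n|_{\mu,0}\|u\|_{Y_\lambda}\|w\|_{Y_{\lambda'}}.
\]
\end{prop}

\begin{proof}
By complex conjugation it suffices to treat the first term. Normalize the three norms to $1$. If $|I|=1/\lambda'$, then $\sup_I|v|\le\int_I(\lambda'|v|+|\partial_tv|)\,dt$. We apply this to $v=\Pi_{\le8\mu}n$ and use \eqref{bern} for the other pieces of $n$. This gives $\sum_q\sup_I\|n\|^2_{L^2_x(q)L^\infty_t(I)}\lesssim1$. By H\"older's inequality, for any $u_1,u_2$,
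\begin{equation}\label{hol}
|\langle nu_1,u_2\rangle|\lesssim\|u_1\|_{Z^4_{\lambda'}}\|u_2\|_{Z^4_{\lambda'}}.
\end{equation}

\noindent{\bf Case 1:} $\lambda'\le8\lambda$. The norms of $Z^4_\lambda$ and $Z^4_{\lambda'}$ are comparable, and \eqref{hol} is the claim.

\noindent{\bf Case 2:} $\lambda'\ge16\lambda$. Put $\omega=\lambda'^2/64$. The time frequencies of $Q_{\le\omega}w$ are at least $14\omega$, and those of $\Pi_{\le\omega}n\,Q_{\le\omega}u$ are at most $5\omega$. Therefore
\[
\langle nu,w\rangle=\langle nu,Q_{>\omega}w\rangle+\langle nQ_{>\omega}u,Q_{\le\omega}w\rangle+\langle\Pi_{>\omega}n\,Q_{\le\omega}u,Q_{\le\omega}w\rangle.
\]
Write $Q_{\le\omega}=1-Q_{>\omega}$ and apply Bernstein's inequality to the second part. This gives $\|Q_{\le\omega}w\|_{Z^4_{\lambda'}}\lesssim\lambda'^{-1/4}$ and $\|Q_{\le\omega}u\|_{L^2_tL^\infty_x}\lesssim\lambda^{1/2}$. Since $\omega\ge8\mu$, we also have $\|\Pi_{>\omega}n\|_{L^2}\lesssim\lambda'^{-1}$. Up to constants, the three terms are thus bounded by
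\begin{gather*}
\|n\|_{L^\infty_tL^2_x}\|u\|_{L^2_tL^\infty_x}\|Q_{>\omega}w\|_{L^2}\lesssim\lambda^{1/2}\lambda'^{-1},\\
\|Q_{>\omega}u\|_{L^2_tL^4_x}\|Q_{\le\omega}w\|_{Z^4_{\lambda'}}\lesssim\lambda^{3/4}\lambda'^{-5/4},\\
\|\Pi_{>\omega}n\|_{L^2}\|Q_{\le\omega}u\|_{L^2_tL^\infty_x}\|Q_{\le\omega}w\|_{L^\infty_tL^2_x}\lesssim\lambda^{1/2}\lambda'^{-1},
\end{gather*}
respectively.
\end{proof}

We shall often use the elementary dyadic bound
\begin{equation}\label{sum}
\sup_{L\ge1}\sum_{1\le l\lesssim L}L^{-p}l^{p-d}<\infty\qquad\text{if }p,d\ge0,\ p+d>0.
\end{equation}

\begin{theorem}\label{mult}
Let $d=\sigma+r+r'+\frac12$ and $p=\min(\sigma+r+1,\sigma+r'+1,r+r'+\frac12)$. If $p,d\ge0$ and $p+d>0$, then
\[
\|nu\|_{\cN^{-r'}}\lesssim\|n\|_{V^{\sigma,0}}\|u\|_{Y^r}
\]
for $n$ with bounded support in time. Here $nu=\lim_{\lambda\to\infty}P_{\le\lambda}n\,P_{\le\lambda}u$.
\end{theorem}

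\begin{proof}
We have to sum $\langle P_\mu n\,P_\lambda u,w_{\lambda'}\rangle$, where $w_{\lambda'}$ has frequency $\lambda'$ and $\sum\bar\lambda'^{2r'}\|w_{\lambda'}\|^2_{Y_{\lambda'}}\le1$. In a nonzero term the two largest frequencies are comparable, say to $\kappa L$. Let $\kappa l$ be the smallest one.

By Proposition \ref{tri}, the term is at most $CL^{-p'}l^{p'-d}$ times the product of the three weighted dyadic norms. Here $p'$ equals $\sigma+r+1$, $\sigma+r'+1$ or $r+r'+\frac12$, according as $\lambda'$, $\lambda$ or $\mu$ is the smallest frequency. We sum over $l$ by \eqref{sum}, and over $L$ by Cauchy-Schwarz.
\end{proof}

Two special cases, the second of which uses \eqref{diff}, are
\begin{align}
\|nu\|_{\cN^s}&\lesssim\|n\|_{V^{\sigma,0}}\|u\|_{Y^s}&&(\sigma\ge-\tfrac12,\ |s|<\sigma+1),\label{m1}\\
\|(\delta_hn)u\|_{\cN^{-\beta}}&\lesssim(\kappa|h|)^{2\beta}\|n\|_{V^{-1/2,2\beta}}\|u\|_{Y^\beta}&&(0<\beta<\tfrac12).\label{m2}
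\end{align}
Bounds such as \eqref{m2} control commutators, through the identity
\begin{equation}\label{comm}
[\Pi_{\le\omega},n]u=\int\omega\check\psi(\omega h)\,(\delta_hn)\,u(\cdot-h)\,dh.
\end{equation}

We turn to the Klein-Gordon equation. Let $\nlin$ be the free solution with data $(n_0,n_1)$. For $\rho$ supported in $0\le t\le1$ let
\[
K\rho(t)=\int_{-\infty}^t\D^{-1}\sin((t-t')\D)\rho(t')\,dt'.
\]

\begin{lemma}\label{wave}
The following estimates hold.
\begin{itemize}
\item[(a)] $|\psi e^{\pm it\D}f|_{\mu,1}\lesssim\|f\|_{L^2}$ if $\widehat f$ is supported in $|\xi|\le2\mu$.
\item[(b)] $\|\dot P_\mu\int e^{\pm it\D}\rho\,dt\|_{L^2}\lesssim\mu^{1/2}\|\rho\|_{L^2_xL^1_t}$, and $|\psi\dot P_\mu K\rho|_{\mu,\theta}\lesssim\|\rho\|_{L^2_xL^1_t}$ for $\theta<1$.
\item[(c)] $|\psi\dot P_\mu K\rho|_{\mu,1}\lesssim\mu^{-1/2}\|\dot P_\mu\rho\|_{L^2}$.
\item[(d)] For $\mu\ge2$ the function $v=\psi P_{\le\mu}K\rho$ satisfies
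\[
|v|_{\mu,1}+\mu^{-1}\|v\|_{L^\infty}+\mu^{-2}\|\partial_tv\|_{L^\infty}\lesssim\log\mu\,\|\rho\|_{L^\infty_tL^1_x}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $m$ has spatial frequencies at most $2\mu$ and $(\partial_t^2+1-\Delta)m=g$, with $g$ supported in $0\le t\le1$. Put $E=\sup_{|t|\le2}(\|m\|_{L^2_x}+\mu^{-1}\|\partial_tm\|_{L^2_x})$. Then $\psi m$ solves the same equation with right side $g+2\psi'\partial_tm+\psi''m$. On the support of $\Pi_\omega$, $\omega>8\mu$, the symbol of the equation has size $\omega^2$. Hence
\begin{equation}\label{gen}
|\psi m|_{\mu,\theta}\lesssim\|\Pi_{\le8\mu}(\psi m)\|_W+E+\sum_{\omega>8\mu}\omega^{-3/2}(\omega/\mu)^\theta\|\Pi_\omega g\|_{L^2}.
\end{equation}
The first term on the right is $O(\|\psi m\|_W)$. By \eqref{bern} it is also $O(\mu^{1/2}E)$.

(a) Each $\xi$-derivative of $e^{\pm it\langle\xi\rangle}$ is bounded for $|t|\le2$. So
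\[
\|\langle x-x_q\rangle^4e^{\pm it\D}(1_qf)\|_{L^2}\lesssim\|1_qf\|_{L^2}.
\]
Young's inequality on ${\mathbb Z}^3$ bounds the $W$ norm, and \eqref{gen} applies with $g=0$.

(b) Apply $\|v\|^2_{L^2_xL^\infty_t}\lesssim\|v\|_{L^2}\|\partial_tv\|_{L^2}$ to $v=\psi e^{\mp it\D}\dot P_\mu f$. The first bound follows by duality. It gives $E\lesssim\mu^{-1/2}\|\rho\|_{L^2_xL^1_t}$ for $m=\dot P_\mu K\rho$. Now use \eqref{gen} and $\|\Pi_\omega\rho\|_{L^2}\lesssim\omega^{1/2}\|\rho\|_{L^2_xL^1_t}$.

(c) Here $E\lesssim\mu^{-1}\|\dot P_\mu\rho\|_{L^2}$, and \eqref{gen} gives the claim.

(d) We use the standard dispersive estimate
\[
\|\dot P_\nu e^{it\D}\|_{L^1\to L^\infty}\lesssim\nu^3(1+\nu|t|)^{-1},\qquad|t|\le2.
\]
Its integral in $t$ is $O(\nu^2\log(2\nu))$. Summation over $\nu\le\mu$ gives the two $L^\infty$ bounds. By $TT^*$, Young's inequality and orthogonality it also gives
\begin{equation}\label{logs}
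\Big\|1_{|D|\le2\mu}\D^{-1}\int e^{\pm it\D}\rho\,dt\Big\|_{L^2}^2\lesssim\sum_{\nu\le4\mu}\log(2\nu)\|\rho\|^2_{L^2_tL^1_x}\lesssim(\log\mu)^2\|\rho\|^2_{L^2_tL^1_x}.
\end{equation}
This bounds $E$ for $m=P_{\le\mu}K\rho$.

Every $\xi$-derivative of $e^{\pm it\langle\xi\rangle}\langle\xi\rangle^{-1}\psi(|\xi|/\mu)$ is a sum of terms $t^je^{\pm it\langle\xi\rangle}a(\xi)$ with $|a|\lesssim\langle\xi\rangle^{-1}1_{|\xi|\le2\mu}$. So \eqref{logs} also yields
\[
\sup_{|t|\le2}\|\langle x-x_q\rangle^4P_{\le\mu}K(1_q\rho)(t)\|_{L^2}\lesssim\log\mu\,\|1_q\rho\|_{L^2_tL^1_x}.
\]
Since $\sum_q\|1_q\rho\|^2_{L^2_tL^1_x}\le\|\rho\|^2_{L^2_tL^1_x}$, this bounds $\|\psi m\|_W$ as in (a). For the last term of \eqref{gen} we use $\|P_{\le\mu}\rho\|_{L^2}\lesssim\mu^{3/2}\|\rho\|_{L^2_tL^1_x}$.
\end{proof}

In particular $\psi\nlin\in V^{\sigma,1}$ for data in $\cH^{s,\sigma}$. For real $\rho\in L^2_xL^1_t+L^\infty_tL^1_x$ we have $\psi K\rho\in V^{\sigma,\theta}$ for all $\sigma<0$ and $\theta<1$.

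\begin{prop}\label{lin}
Let $\sigma\ge-\frac12$, $|s|<\sigma+1$ and $n\in V^{\sigma,0}$. For $f\in H^s$ and $g\in L^1([0,1],H^s)$ the problem
\[
(i\partial_t+\Delta-n)u=g,\qquad u(0)=f
\]
has a solution in $C([0,1],H^s)\cap Y^s[0,1]$. It is unique in this class on each $[0,T]$, $T\le1$. The solution operator is bounded and depends analytically on $n$. If $s=0$, then $\|u(t)\|_{L^2}\le\|f\|_{L^2}+\|g\|_{L^1_tL^2_x}$.
\end{prop}

For $g=0$ we denote the solution by $U_nf$.

\begin{proof}
Write $G=G_{\kappa^2}$. Let $\chi=\psi$ on $(-\infty,0]$ and $\chi=1$ on $[0,\infty)$. Put
\[
Sf=\chi(\kappa^2t)e^{it\Delta-\kappa^2t}f=G\big(i\kappa^2\chi'(\kappa^2t)e^{it\Delta-\kappa^2t}f\big).
\]
By Proposition \ref{duh},
\begin{equation}\label{free}
\|P_\lambda Sf\|_{Y_\lambda}+\lambda^{-2}\|\partial_tP_\lambda Sf\|_{Y_\lambda}\lesssim\|\widehat f\|_{L^2({\rm supp}\,P_\lambda)}.
\end{equation}
By \eqref{small} we can choose $\kappa$ so large that $\|n\|_{V^{\sigma,0}}$ is small. By \eqref{m1} the equation
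\begin{equation}\label{fix}
w=S\big(f-GF(0)\big)+GF,\qquad F=nw+1_{[0,1]}e^{-\kappa^2t}g,
\end{equation}
is then solved in $Y^s\cap C(\R,H^s)$ by a Neumann series, which is analytic in $n$. The function $u=e^{\kappa^2t}w$ is a solution on $[0,1]$.

If $u$ is a solution on $[0,T]$ with $f=0$ and $g=0$, then $w=1_{[0,T]}e^{-\kappa^2t}u$ satisfies $w=1_{[0,T]}G(nw)$. For large $\kappa$ this forces $w=0$.

The $L^2$ bound is classical for the bounded real potentials $P_{\le\lambda}n$. They converge to $n$ in $V^{\sigma,0}$, so the bound passes to the limit.
\end{proof}

From now on $\cH=\cH^{-1/4,-1/2}$. A solution of \eqref{S}--\eqref{data} on $[0,T]$ is always required to lie in $C([0,T],\cH)$, with $u\in Y^{-1/4}[0,T]$.

\begin{theorem}\label{loc}
Each point of $\cH$ has a neighbourhood whose elements have unique solutions on a common interval $[0,T]$, $T>0$. The solutions depend analytically on the data, in $C([0,T],\cH)$ and, for $u$, in $Y^{-1/4}[0,T]$.
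\end{theorem}

\begin{proof}
For $v\in L^4_xL^2_t([0,1])$ put $n[v]=\psi(\nlin+K|v|^2)\in V^{-1/2,0}$. By Lemma \ref{wave}, Proposition \ref{lin} and \eqref{L4}, the function $U_{n[v]}u_0\in L^4_xL^2_t$ is analytic in $v$ and the data. Its derivative in $v$ vanishes at $v=0$.

So there is a ball $\|v\|\le\varepsilon$ on which $\Phi(v)=1_{[0,T]}U_{n[v]}u_0$ has Lipschitz constant at most $\frac12$, for all $T\le1$ and all data near the given ones. By dominated convergence, $\|\Phi(0)\|<\varepsilon/2$ once $T$ and the neighbourhood are small. Thus $\Phi$ has a fixed point $u$. It is analytic in the data by the implicit function theorem. The first bound in Lemma \ref{wave}(b) gives the continuity of $(n,\partial_tn)$ in time, and its analytic dependence on the data.

Conversely, every solution is a fixed point of $\Phi$, by the uniqueness in Proposition \ref{lin}. It lies in the ball if $T$ is small. This gives uniqueness for short times, and hence on every interval of existence.
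\end{proof}

\section{Global existence}

The main step is the following statement about the linear equation.

\begin{prop}\label{key}
For each $(u_0,n_0,n_1)\in\cH$ there is $M>0$ with the following property. Let $\rho_1,\rho_2$ be real and supported in $0\le t\le1$, with
\[
\|\rho_1\|_{L^\infty_tL^1_x}\le2M,\qquad\|\rho_2\|_{L^2_xL^1_t}\le8.
\]
Let $n=\psi(\nlin+K\rho_1+K\rho_2)$. Then $U_nu_0=a+b$ on $[0,1]$, where
\[
\|a\|^2_{L^\infty_tL^2_x}\le M,\qquad\|b\|_{L^4_xL^2_t}\le1.
\]
\end{prop}

\begin{proof}
{\bf Step 1: the parameters.} Let $\beta=\frac5{12}$, and let $\varepsilon>0$ be a small absolute constant. For dyadic $N$ put
\[
m(N)=\int\min(1,N/|\xi|)^{2\beta}|\widehat u_0|^2\,d\xi.
\]
Since $2\beta>\frac12$, we have $\sum_NN^{-1/2}m(N)\lesssim\|u_0\|^2_{H^{-1/4}}$. The dyadic series $\sum1/\log N$ diverges, so
\begin{equation}\label{pig}
\liminf_{N\to\infty}N^{-1/2}m(N)\log N=0.
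\end{equation}
We take $N$ large along a sequence realizing \eqref{pig}. How large depends only on the data. Set
\[
M=\varepsilon N^{1/2}/\log N,\qquad\kappa\sim N^{5/6}=N^{2\beta},\qquad\kappa_1=2^6N.
\]

\noindent{\bf Step 2: the potential is small.} We claim that
\begin{equation}\label{pot}
\|nu\|_{\cN^s}\lesssim\varepsilon\|u\|_{Y^s}\quad(|s|\le\beta),\qquad\|(\delta_hn)u\|_{\cN^{-\beta}}\lesssim(\kappa|h|)^{2\beta}\|u\|_{Y^\beta}.
\end{equation}
Let $v=\psi P_{\le N}K\rho_1$. By Lemma \ref{wave}(b),(d) and \eqref{small},
\[
\|n-v\|_{V^{-1/2,2\beta}}\lesssim\|\psi\nlin\|_{V^{-1/2,2\beta}}+\kappa^{-1/2}\log\kappa+N^{-1/2}M\log N\lesssim\varepsilon
\]
for large $N$. So \eqref{m1} and \eqref{m2} take care of $n-v$.

For $v$, Lemma \ref{wave}(d) gives
\[
|v|_{N,1}\lesssim\varepsilon N^{1/2},\qquad\|v\|_{L^\infty}+N^{-1}\|\partial_tv\|_{L^\infty}\lesssim\varepsilon N^{3/2}.
\]
Consider $\langle vP_\lambda u,w_{\lambda'}\rangle$, where $w_{\lambda'}$ has frequency $\lambda'$.

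{\bf a.} If $\max(\lambda,\lambda')\ge\kappa_1$, the term vanishes unless $\lambda\sim\lambda'$. Proposition \ref{tri} bounds it by $C\varepsilon\|P_\lambda u\|_{Y_\lambda}\|w_{\lambda'}\|_{Y_{\lambda'}}$.

{\bf b.} For $\lambda,\lambda'<\kappa_1$ we use orthogonality and the $L^2$ part of the norms. The sum of these terms is at most
\[
C\kappa^{-2}\|v\|_{L^\infty}\Big(\sum_{\lambda<\kappa_1}\|P_\lambda u\|^2_{Y_\lambda}\Big)^{1/2}\Big(\sum_{\lambda'<\kappa_1}\|w_{\lambda'}\|^2_{Y_{\lambda'}}\Big)^{1/2},
\]
and $\kappa^{-2}\|v\|_{L^\infty}\lesssim\varepsilon\kappa/N$. Inserting the weights $\bar\lambda^s$ and $\bar\lambda'^{-s}$ costs only $C(N/\kappa)^\beta$.

This proves the first bound in \eqref{pot}. If $v$ is replaced by $\delta_hv$, both estimates gain the factor $(N|h|)^{2\beta}=(\kappa|h|)^{2\beta}(N/\kappa)^{2\beta}$. In case a, the factor $(N/\kappa)^{2\beta}$ is absorbed by the weights $\bar\lambda^\beta\bar\lambda'^\beta$. In case b, it is absorbed by $\kappa/N$. This proves the second bound.

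\smallskip\noindent{\bf Step 3: an approximate solution.} We damp the low frequencies. Put
\[
\cG=G_1P_{>\kappa_1}+G_{\kappa^2}P_{\le\kappa_1},\qquad\cA=i(\kappa^2-1)G_{\kappa^2}P_{\le\kappa_1},\qquad\Omega=64\kappa_1^2.
\]
Then $(i\partial_t+\Delta+i)\cG=1-\cA$. Proposition \ref{duh} shows that $\cG:\cN^s\to Y^s\cap C(\R,H^s)$ is bounded, and that
\begin{equation}\label{abs}
\|\cA F\|_{L^2}\lesssim\kappa(N/\kappa)^\beta\|F\|_{\cN^{-\beta}},\qquad\|\Pi_{>\Omega}\cA F\|_{\cN^s}\lesssim(\kappa/N)^2\|F\|_{\cN^s}.
\end{equation}
For the second bound, note that $|\tau-|\xi|^2|\ge60\kappa_1^2$ on the support of $\Pi_{>\Omega}P_{\le\kappa_1}$. So we may apply $Q_{>\kappa_1^2}$ both to $G_{\kappa^2}F$ and to the test function. Each of the two $L^2$ norms then contributes $\kappa_1^{-1}$.

Let ${\mathcal P}$ be the sharp Fourier projection to $|\xi|\ge2^6\kappa_1$. For $f={\mathcal P}f$ put
\[
S_1f=\psi e^{it\Delta-t}f=G_1(i\psi'e^{it\Delta-t}f).
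\]
By \eqref{pot} and \eqref{abs}, the operator $n\cG+\Pi_{>\Omega}\cA$ has norm $O(\varepsilon)$ on $\cN^s$ for $|s|\le\beta$. A Neumann series therefore solves
\begin{equation}\label{par}
w=S_1f+\cG F,\qquad F=nw+\Pi_{>\Omega}\cA F.
\end{equation}
The solution is linear in $f$, and
\begin{equation}\label{parb}
\|w\|_{Y^s}+\varepsilon^{-1}\|F\|_{\cN^s}\lesssim\|f\|_{H^s_\kappa},\qquad|s|\le\beta.
\end{equation}
For $|t|<1$ we have
\begin{equation}\label{err}
(i\partial_t+\Delta+i-n)w=-g,\qquad g:=\Pi_{\le\Omega}\cA F.
\end{equation}

\noindent{\bf Step 4: the error.} We claim that
\begin{equation}\label{errb}
\|g\|_{L^2}\lesssim N^\beta\|f\|_{H^{-\beta}}.
\end{equation}
Suppose first that $\widehat f$ is supported in $\Lambda\le|\xi|<2\Lambda$, where $\Lambda\ge2^6\kappa_1$. Let $\Pi=\Pi_{\le\Lambda^2/4}$. Then $g=\Pi_{\le\Omega}\cA\Pi F$. Since $\Pi$ commutes with $\cG$ and $\cA$, \eqref{par} gives
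\[
(1-n\cG-\Pi_{>\Omega}\cA)\Pi F=n\,\Pi S_1f+[\Pi,n]w.
\]
On the Fourier support of $\Pi S_1f$ we have $|\tau-|\xi|^2|\ge\Lambda^2/2$. As $\psi'e^{-t}\in C_0^\infty$, Proposition \ref{duh} gives
\[
\|\Pi S_1f\|_{Y^{-\beta}}\lesssim\|\Pi(\psi'e^{it\Delta-t}f)\|_{L^1_tL^2_x}\lesssim\Lambda^{-10}\|f\|_{L^2}.
\]
By \eqref{comm}, \eqref{pot} and \eqref{parb},
\[
\|[\Pi,n]w\|_{\cN^{-\beta}}\lesssim(\kappa/\Lambda^2)^{2\beta}(\Lambda/\kappa)^\beta\|f\|_{L^2}=\kappa^\beta\Lambda^{-3\beta}\|f\|_{L^2}.
\]
So $\|\Pi F\|_{\cN^{-\beta}}\lesssim\kappa^\beta\Lambda^{-3\beta}\|f\|_{L^2}$. Now \eqref{abs} and $\kappa\sim N^{2\beta}$ give
\[
\|g\|_{L^2}\lesssim\kappa N^\beta\Lambda^{-3\beta}\|f\|_{L^2}\sim(N/\Lambda)^{3\beta}\|f\|_{L^2}.
\]
Summation over $\Lambda$ proves \eqref{errb}.

\smallskip\noindent{\bf Step 5: the data.} By \eqref{parb}, the map $f\mapsto{\mathcal P}w(0)=f+{\mathcal P}\cG F(0)$ differs from the identity by $O(\varepsilon)$ on ${\mathcal P}H^s_\kappa$, $|s|\le\beta$. So we can choose $f$ with ${\mathcal P}w(0)={\mathcal P}u_0$ and
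\[
\|f\|_{H^{-1/4}}\lesssim\|{\mathcal P}u_0\|_{H^{-1/4}},\qquad N^\beta\|f\|_{H^{-\beta}}\lesssim N^\beta\|{\mathcal P}u_0\|_{H^{-\beta}}\lesssim m(N)^{1/2}.
\]
On $[0,1]$ put $b=e^tw$ and $a=U_nu_0-b$. By \eqref{L4} and \eqref{parb}, $\|b\|_{L^4_xL^2_t}\le C\|{\mathcal P}u_0\|_{H^{-1/4}}$. This is at most $1$ for large $N$.

By \eqref{err} we have $(i\partial_t+\Delta-n)a=e^tg$. The initial value $a(0)=(1-{\mathcal P})(u_0-w(0))$ satisfies
\[
\|a(0)\|_{L^2}\lesssim m(N)^{1/2}+(N/\kappa)^\beta\|f\|_{H^{-\beta}_\kappa}\lesssim m(N)^{1/2}.
\]
By the uniqueness in Proposition \ref{lin} for $s=-\frac14$, the function $a$ is the $L^2$ solution of this problem. With \eqref{errb} we get $\|a\|^2_{L^\infty_tL^2_x}\le Cm(N)$. By \eqref{pig} this is at most $M$ for our large $N$.
\end{proof}

\begin{theorem}\label{glob}
Theorem \ref{T1} holds for $(s,\sigma)=(-\frac14,-\frac12)$. Moreover, $u\in Y^{-1/4}[0,T]$ depends analytically on the data.
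\end{theorem}

\begin{proof}
Suppose the maximal existence time $T^*$ is finite. After a translation in time we may assume $T^*<1$. Let $M$ be given by Proposition \ref{key}. Call $T<T^*$ \emph{$B$-good} if $u=a+b$ on $[0,T]$ with $\|a\|^2_{L^\infty_tL^2_x}\le M$ and $\|b\|_{L^4_xL^2_t}\le B$.

Every $2$-good time $T$ is $1$-good. To see this, put $\rho_1=\min(|u|^2,2|a|^2)$ and $\rho_2=|u|^2-\rho_1$ on $[0,T]$, and extend both by zero. Then $0\le\rho_2\le2|b|^2$, so Proposition \ref{key} applies. Its potential agrees with $n$ on $[0,T]$. By uniqueness, the function decomposed there agrees with $u$ on $[0,T]$.

If $T$ is $1$-good and $\|u\|_{L^4_xL^2_t([T,T'])}\le1$, then $T'$ is $2$-good: take $a=0$ and $b=u$ on $(T,T']$. Every compact subinterval of $[0,T^*)$ is a finite union of such intervals $[T,T']$. Hence all $T<T^*$ are $1$-good.

By weak-$*$ compactness, the decomposition then holds on $[0,T^*)$. Therefore
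\[
n^*=\psi\big(\nlin+K(1_{[0,T^*)}|u|^2)\big)\in V^{-1/2,0},
\]
and $u=U_{n^*}u_0$ on $[0,T^*)$. So $u$ extends to an element of $C([0,T^*],H^{-1/4})\cap Y^{-1/4}[0,T^*]$. By \eqref{L4} and Lemma \ref{wave}(b), $(n,\partial_tn)$ is continuous up to $T^*$ as well. Theorem \ref{loc} continues the solution beyond $T^*$, a contradiction.

The orbit over $[0,T]$ is compact in $\cH$. Near given data, the flow is therefore a composition of finitely many of the analytic maps of Theorem \ref{loc}.
\end{proof}

\section{Persistence of regularity}

\begin{prop}\label{reg}
Let $s\ge0$, $\sigma\ge\max(-\frac12,s-2)$ and $(s,\sigma)\ne(\frac32,-\frac12)$. There is $\theta\le1$, with $\theta<1$ if $s<\frac32$, such that $n\mapsto U_n$ is analytic from $V^{\sigma,\theta}$ to the bounded operators from $H^s$ to $C([0,1],H^s)$.
\end{prop}

\begin{proof}
By Proposition \ref{lin} and interpolation we may assume $s\ge1$. We solve \eqref{fix}, with $g=0$, in the norm
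\[
\|w\|_X=\|w\|_{Y^r}+[w]+\|w\|_{B^s},\qquad\|w\|_{B^s}^2=\sum_\lambda\bar\lambda^{2s}\|P_\lambda w\|^2_{L^\infty_tL^2_x}.
\]
The number $r$, with $0<r<\min(s,\sigma+1)$, and the seminorm $[w]$ are chosen below. By \eqref{small} it suffices to show
\begin{equation}\label{X}
\|Sf\|_X\lesssim\|f\|_{H^s_\kappa},\qquad\|G(nw)\|_X\lesssim\|n\|_{V^{\sigma,\theta}}\|w\|_X.
\end{equation}
The $Y^r$ parts follow from \eqref{free} and \eqref{m1}. We next treat the seminorm.

\noindent{\bf Case 1:} $1\le s<\frac32$. We may take $\sigma=-\frac12$. Choose $\frac s3<\beta<\frac12$, and put $r=\beta$, $\theta=2\beta$ and
\[
[w]^2=\sum_{\omega\ge\kappa^2/4}(\omega/\kappa^2)^{s+\beta}\|\Pi_{>\omega}w\|^2_{Y^{-\beta}}.
\]
By \eqref{free}, applying $\Pi_{>\omega}$ to $P_\lambda Sf$ gains the factor $\min(1,\lambda^2/\omega)$. Since $0<s+\beta<2$, this gives $[Sf]\lesssim\|f\|_{H^s_\kappa}$. By \eqref{m1}, \eqref{m2} and \eqref{comm},
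\[
\|\Pi_{>\omega}G(nw)\|_{Y^{-\beta}}\lesssim\|n\|_{V^{\sigma,\theta}}\big(\|\Pi_{>\omega}w\|_{Y^{-\beta}}+(\kappa/\omega)^{2\beta}\|w\|_{Y^\beta}\big).
\]
Since $s+\beta<4\beta$, this gives the bound for $[G(nw)]$.

\noindent{\bf Case 2:} $s\ge\frac32$. Now $\sigma>-\frac12$. Choose $r$ with $\max(\frac12,s-2)<r<\min(s,\sigma+1)$, and put $\theta=1$ and
\[
[w]=\kappa^{-2}\|\partial_tw\|_{Y^{s-2}}.
\]
The bound for $[Sf]$ is contained in \eqref{free}. We have $\partial_tG(nw)=G(n\,\partial_tw)+G((\partial_tn)w)$. For the first term we use \eqref{m1}, since $|s-2|<\sigma+1$. For the second we use $\|\partial_tn\|_{V^{\sigma-1,0}}\lesssim\kappa\|n\|_{V^{\sigma,1}}$, and Theorem \ref{mult} with the exponents $(\sigma-1,r,2-s)$. Its hypotheses hold, because
\[
d=(\sigma+2-s)+r-\tfrac12>0,\qquad p=\min(\sigma+r,\ \sigma+2-s,\ r+\tfrac52-s)\ge0.
\]

It remains to treat the $B^s$ norm, in both cases. For $Sf$ the bound is clear. Put $v=G(nw)$. The piece $P_\kappa v$ is controlled by $\|v\|_{Y^r}$. By the choice of the seminorm,
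\[
\sum_{\lambda>\kappa}\bar\lambda^{2s}\|\Pi_{>\lambda^2/16}P_\lambda v\|^2_{L^\infty_tL^2_x}\lesssim[v]^2.
\]
For $\lambda>\kappa$ the symbol of $\Pi_{\le\lambda^2/16}P_\lambda G$ is supported where $|\tau-|\xi|^2|\sim\lambda^2$. So its kernel has $L^1(\R^4)$ norm $O(\lambda^{-2})$. Hence
\[
\|v\|_{B^s}\lesssim\|v\|_{Y^r}+[v]+\kappa^{-2}\|nw\|_{B^{s-2}}.
\]
By Bernstein's inequality,
\[
\|P_{\lambda'}(P_\mu n\,P_\lambda w)\|_{L^\infty_tL^2_x}\lesssim\min(\mu,\lambda,\lambda')^{3/2}|P_\mu n|_{\mu,0}\|P_\lambda w\|_{L^\infty_tL^2_x}.
\]
We sum as in Theorem \ref{mult}, now with $d=\sigma+\frac12$ and $p=\min(\sigma+s,\sigma+2-s,2)$. This gives $\|nw\|_{B^{s-2}}\lesssim\kappa^2\|n\|_{V^{\sigma,0}}\|w\|_{B^s}$ and proves \eqref{X}.

Each $P_\lambda w$ is continuous in time, so $w\in B^s$ implies $w\in C(\R,H^s)$.
\end{proof}

For the wave we fix $\kappa=\kappa_0$ and consider
\[
J(u,v)(t)=\int_0^te^{it'\D}(u\bar v)\,dt',\qquad0\le t\le1.
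\]
Note that $(\D+i\partial_t)K|u|^2=ie^{-it\D}J(u,u)$. Write $J=J_1+J_2$, where $J_1$ is the sum of the terms $J(P_\lambda u,P_{\lambda'}v)$ with $\frac18\le\lambda/\lambda'\le8$.

\begin{prop}\label{wreg}
Let $(s,\sigma)\in\cR$. The following maps are bounded with values in $C([0,1],H^{\sigma-1})$:
\begin{itemize}
\item[(a)] $J_1$ on $Y^s[0,1]\times Y^s[0,1]$;
\item[(b)] $J_2$ on $Y^s[0,1]\times Y^s[0,1]$, if $\sigma<s+2$;
\item[(c)] $J_2$, if both factors carry the norm $\|u(0)\|_{H^s}+\|(i\partial_t+\Delta)u\|_{L^1_tH^s}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $l$ and $L$ be the smaller and the larger of $\lambda,\lambda'$. By duality, Proposition \ref{tri}, Lemma \ref{wave}(a) and the boundedness of time cutoffs,
\[
\|J(P_\lambda u,P_{\lambda'}v)\|_{L^\infty_tL^2_x}\lesssim l^{1/2}L^{-1}\|P_\lambda u\|_{Y_\lambda}\|P_{\lambda'}v\|_{Y_{\lambda'}}.
\]

(a) The output has frequencies $O(L)$, and $L^{\max(\sigma-1,0)-1/2}\le L^{2s}$. So the series converges absolutely, by Cauchy-Schwarz.

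(b) The output has frequencies comparable to $L$. By orthogonality it suffices that $L^{\sigma-2-s}\sum_{l\le L}l^{1/2-s}$ is bounded. This is \eqref{sum} with $p=s+2-\sigma>0$ and $d=2s+\frac32-\sigma\ge0$.

(c) By Duhamel's formula it suffices to treat free solutions $e^{it\Delta}f$ and $e^{it\Delta}g$, integrated over an arbitrary subinterval of $[0,1]$. For $L\ge16l$ the phase $\langle\xi-\eta\rangle-|\xi|^2+|\eta|^2$ has size $L^2$. Integration in time and Young's inequality bound the $L^2$ norm of a dyadic piece by $CL^{-2}l^{3/2}\|P_\lambda f\|_{L^2}\|P_{\lambda'}g\|_{L^2}$. We conclude as in (b), with $p=s+3-\sigma\ge0$ and the same $d$. Both vanish only at $(\frac32,\frac92)$, which is not in $\cR$.

In all cases the dyadic pieces are continuous in time and the series converge uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $\cH^{s,\sigma}\subset\cH$, Theorem \ref{glob} gives a unique global solution. By iteration it suffices to prove regularity and analyticity on $[0,1]$. We identify $n$ with $\psi(\nlin+K(1_{[0,1]}|u|^2))$, so that $u=U_nu_0$. Each step below applies a bounded linear map, a bounded bilinear map, or the analytic map $n\mapsto U_n$. So analytic dependence follows along with the regularity.

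By Lemma \ref{wave}(a),(b) we have $n\in V^{\sigma',\theta}$ whenever $\sigma'\le\sigma$, $\sigma'<0$ and $\theta<1$. Propositions \ref{lin} and \ref{reg} give $u\in C_tH^{\min(s,1)}$.

Suppose $u\in C_tH^r$ with $1\le r\le s$. Then $|u|^2\in C_tH^{r-1}$ by Sobolev multiplication. Lemma \ref{wave}(a),(c) gives $n\in V^{\min(\sigma,r-1/2),1}$, and Proposition \ref{reg} gives $u\in C_tH^{\min(s,r+1)}$. After finitely many steps, $u\in C_tH^s$.

If $s<\sigma+1$, we have also shown that $n\in V^{\sigma',0}$ for some $\sigma'\ge-\frac12$ with $|s|<\sigma'+1$. In that case $u\in Y^s[0,1]$ by Proposition \ref{lin}.

It remains to prove $J(u,u)\in C_tH^{\sigma-1}$.

\noindent{\bf Case 1:} $\sigma\le s-1$. Then $s\ge\frac12$, and $|u|^2\in C_tH^{s-2}\subset C_tH^{\sigma-1}$ by Sobolev multiplication.

\noindent{\bf Case 2:} $s-1<\sigma<s+2$. We apply Proposition \ref{wreg}(a),(b).

\noindent{\bf Case 3:} $\sigma\ge s+2$. Then $s\ge\frac12$. Case 2 for the pair $(s,s+\frac32)$ gives $n\in C_tH^{s+3/2}$. Hence $(i\partial_t+\Delta)u=nu\in C_tH^s$, and Proposition \ref{wreg}(a),(c) applies.
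\end{proof}

\section{Sharpness of the result}

By \cite[Theorem 1.2]{P1}, the flow map is not $C^2$ for any $T>0$ if $s<-\frac14$, if $\sigma<-\frac12$, or if $\sigma>2s+\frac32$. Theorem \ref{T2} therefore follows from the next two propositions. The first uses high-low interactions; compare \cite[Section 9]{CHN} for the Zakharov system.

\begin{prop}
Suppose the flow map has a $C^2$ extension as in Theorem \ref{T2}. Then $s-2\le\sigma\le s+3$, and both inequalities are strict if $s=\frac32$.
\end{prop}

\begin{proof}
On smooth data the second derivative at $0$ is given by the second Picard iterate. For real $f,g\in H^\infty$ and $0\le t\le T$ we thus have
\begin{align*}
\Big\|\int_0^te^{-it'\Delta}\big(\cos(t'\D)g\cdot e^{it'\Delta}f\big)dt'\Big\|_{H^s}&\lesssim\|g\|_{H^\sigma}\|f\|_{H^s},\\
\Big\|\int_0^t\cos((t-t')\D)\,{\rm Re}\big(e^{it'\Delta}g\,\overline{e^{it'\Delta}f}\big)dt'\Big\|_{H^{\sigma-1}}&\lesssim\|g\|_{H^s}\|f\|_{H^s}.
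\end{align*}
Take $\widehat g=1_{\mu\le|\xi|\le4\mu}$, $\widehat f=\langle\xi\rangle^{-2s}1_{|\xi|\le\mu}$ and $t=c\mu^{-2}$, with $\mu$ large and $c$ a small constant. All phases are then $O(c)$. So on $2\mu\le|\xi|\le3\mu$ the Fourier transforms of both integrals have real part $\gtrsim\mu^{-2}\|\widehat f\|_{L^1}$. We obtain
\[
\big(\mu^{s-2-\sigma}+\mu^{\sigma-3-s}\big)\Big(\int_{|\xi|\le\mu}\langle\xi\rangle^{-2s}d\xi\Big)^{1/2}\lesssim1.
\]
The integral is bounded below, and it tends to infinity with $\mu$ if $s=\frac32$. The claim follows.
\end{proof}

The last proposition combines our endpoint result with the example of \cite[Proposition 4.4]{P1}, following the method of Bejenaru and Tao \cite{BT}.

\begin{prop}
Let $s<-\frac14$, $\sigma\in\R$ and $T>0$. The flow map on $H^\infty$ data is not continuous at $0$ from $\cH^{s,\sigma}$ to $C([0,T],\cH^{s,\sigma})$.
\end{prop}

\begin{proof}
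Let $\widehat f_\lambda$ be $\lambda^{3/4}$ times the characteristic function of
\[
\{|\xi_1-\lambda|\le\lambda^{-1},\ |\xi_2|,|\xi_3|\le1\}.
\]
Then $\|f_\lambda\|_{H^{-1/4}}\sim1$, and $f_\lambda\to0$ in $H^s$ as $\lambda\to\infty$.

The function $J(e^{it\Delta}f_\lambda,e^{it\Delta}f_\lambda)$ has frequencies $|\xi|\le4$, and all phases in it are $O(1)$. Fix a small $t\in(0,T]$. The Fourier transform of this function at time $t$ is $\gtrsim t\lambda^{1/2}$ in modulus on a set of measure $\sim\lambda^{-1}$. So its $L^2$ norm is $\gtrsim t$.

By Theorem \ref{glob} the flow is analytic on $\cH$. By Taylor's formula, the solution with data $(\varepsilon f_\lambda,0,0)$ satisfies
\[
\|P_{\le4}n(t)\|_{L^2}+\|P_{\le4}\partial_tn(t)\|_{L^2}\ge ct\varepsilon^2-C\varepsilon^3
\]
for small $\varepsilon$, with $c,C$ independent of $\lambda$. Fix $\varepsilon$ so small that the right side is positive, and let $\lambda\to\infty$.
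\end{proof}

\end{document}
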